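# Induced Disjoint Paths in Subcubic Segment Graphs, and Without a Planar Induced Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Bonnet, Picavet, and Trotignon proved that Induced 2-Disjoint Paths is NP-complete in string graphs of bounded degree, hence in graphs excluding the 1-subdivision of $K_5$ as an induced minor. They asked about 1-string graphs and segment graphs. We show that the problem is NP-complete in *subcubic* intersection graphs of *axis-parallel unit segments* of arbitrarily large girth. Our instances are induced subgraphs of the grid with two layers. In unit disk graphs, the problem is NP-complete for maximum degree 4 and solvable in linear time for maximum degree 3.

With unbounded degree, the excluded graph can be planar. We show that the problem is NP-complete in string graphs that exclude, as induced minors, the 1-subdivision of $K_4$ and a tree on 16 vertices. Here $K_4$ cannot be replaced by $K_3$ unless NP has quasipolynomial-time algorithms.

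## 1 Introduction

Paths in a graph are *mutually induced* if they are induced, pairwise disjoint, and no edge joins two of them. Given a graph and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, the problem Induced $k$-Disjoint Paths asks for mutually induced paths linking each $s_i$ to $t_i$. Its flow variant, Induced Disjoint $S$–$T$ Paths, asks for $|S|=|T|$ mutually induced paths from $S$ to $T$, with no prescribed pairing.

Both problems are NP-complete for two paths [4, 8], even in subcubic graphs [16]. For fixed $k$, they are solvable in linear time in planar graphs [12], and in polynomial time in graphs of bounded genus [13] and in interval graphs [11].

Korhonen and Lokshtanov [15] asked whether Induced $k$-Disjoint Paths can be NP-hard in a class excluding an induced minor. Aboulker, Bonnet, Picavet, and Trotignon [1] showed that it can. Both variants are NP-complete, for two paths, in string graphs that are subgraphs of the 16th power of a subcubic planar graph. Their clause gadget contains $K_{4,4,4}$, and some of its strings cross several times. They left open the cases of 1-string graphs (any two strings meet at most once) and of segment graphs.

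We settle both cases. By a *unit segment graph* we mean an intersection graph of horizontal and vertical segments of equal length in which parallel segments are disjoint. The *two-layer grid* has vertex set $\mathbb Z^2\times\{0,1\}$, with edges between points at distance 1. Its finite induced subgraphs are unit segment graphs (Lemma 7).

**Theorem 1.** *For every $g$, Induced 2-Disjoint Paths is NP-complete in subcubic induced subgraphs of the two-layer grid of girth at least $g$. The hard instances are unit segment graphs, are 1-planar, and are subgraphs of squares of subcubic planar graphs.*

The degree, the number of layers, the number of directions, and the exponent are all optimal unless P = NP. Decreasing one of them leaves only planar graphs or interval graphs. If we give up the girth and the grid, we also obtain the flow variant.

**Theorem 2.** *Induced Disjoint $S$–$T$ Paths with $|S|=|T|=2$ is NP-complete in subcubic unit segment graphs that are 1-planar and are subgraphs of squares of subcubic planar graphs.*

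For unit disks and unit squares, hardness starts one degree later.

**Theorem 3.** *Let $K\subset\mathbb R^2$ be compact and convex, with nonempty interior. In intersection graphs of translates of $K$, Induced 2-Disjoint Paths is NP-complete for maximum degree 4, and solvable in linear time for maximum degree 3.*

As in [1], the paths travel side by side and prevent each other from taking shortcuts. In [1] this is enforced by bicliques. For Theorem 1 we use planarity to make one path run along both sides of the other. With three strands, junctions on three vertices are enough.

### Excluding a planar induced minor

Graphs of bounded degree excluding a planar induced minor have bounded treewidth [14]. So no reduction to bounded-degree graphs can give hardness for a planar excluded graph, unless P = NP.

Bonnet and Chang [5] recently proved that Max Independent Set is NP-hard in graphs excluding the $5\times5$ grid as an induced minor. Czyżewska, Masařík, Pilipczuk, and Rzążewski [7] showed that the host graphs of that reduction, which they call *loom grids*, also exclude the 1-subdivision of $K_4$ and every graph with an *asteroidal triple of nonpaths*. Such a triple consists of three disjoint, pairwise nonadjacent sets, each inducing a connected graph other than a path, any two of which are joined by a path avoiding the closed neighborhood of the third. The $5\times5$ grid has one. So does the 16-vertex tree obtained from the 2-subdivision of $K_{1,3}$ by attaching two pendant vertices to each leaf.

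We exclude the same graphs for induced paths, while staying within string graphs.

**Theorem 4.** *Induced 2-Disjoint Paths, and Induced Disjoint $S$–$T$ Paths with $|S|=|T|=2$, are NP-complete in string graphs that exclude as induced minors the 1-subdivision of $K_4$ and every graph with an asteroidal triple of nonpaths.*

**Corollary 5.** *In graphs excluding the 1-subdivision of $K_t$ as an induced minor, Induced 2-Disjoint Paths is NP-complete if $t\ge4$, and solvable in quasipolynomial time if $t\le3$.*

All our reductions turn a 3-CNF formula with $m$ clauses into a graph with $O(m^2)$ vertices. A $2^{o(\sqrt n)}$-time algorithm in any of these classes would therefore solve 3-SAT in time $2^{o(m)}$. Thus the conditional lower bound of [1] is preserved.

### Open questions

We do not obtain a classification of all excluded induced minors. For forests, we expect that Theorem 4 gives all the hard cases.

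**Conjecture 6.** *If $H$ is a forest with no asteroidal triple of nonpaths, then Induced 2-Disjoint Paths is solvable in quasipolynomial time in $H$-induced-minor-free graphs.*

In the classes of Theorems 1 and 3, our proofs give hardness of the flow variant for three paths. The case of two paths remains open there.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$.

### 2.1 Graphs and segments

A graph is *subcubic* if its maximum degree is at most 3. It is *1-planar* if it can be drawn with at most one crossing per edge. Its *square* joins the vertices at distance at most 2. Its *$s$-subdivision* replaces each edge by a path with $s$ inner vertices. A *string graph* is an intersection graph of curves in the plane.

We describe unit segment graphs by giving each vertex a direction and a center in $\mathbb Z^2$. The segments have length 7. We shift each by less than $1/4$ so that no two are collinear. Then

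> two segments meet if and only if they are perpendicular and their centers are at $\ell_\infty$-distance at most 3. $\quad(1)$

**Lemma 7.** *Every finite induced subgraph of the two-layer grid is a unit segment graph.*

*Proof.* Give $(x,y,\ell)$ the center $(2x+2y,\,2x-2y)$, and make it horizontal if and only if $x+y+\ell$ is even. The $\ell_\infty$-distance between two centers is $2(|\Delta x|+|\Delta y|)$. By (1), two segments meet exactly when $|\Delta x|+|\Delta y|\le1$ and $\Delta x+\Delta y+\Delta\ell$ is odd. This is adjacency in the two-layer grid. ∎

### 2.2 Induced minors

An *induced minor model* of $H$ in $G$ is a family $(X_v)_{v\in V(H)}$ of disjoint nonempty connected *branch sets*, such that an edge of $G$ joins distinct sets $X_u$ and $X_v$ if and only if $uv\in E(H)$. If there is no such model, $G$ *excludes* $H$ as an induced minor.

### 2.3 Useful facts on satisfiability

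We use the reduction to Grid Embedded SAT of de Berg, Bodlaender, Kisfaludi-Bak, Marx, and van der Zanden.

**Theorem 8** ([3]). *A 3-CNF formula with $m$ clauses can be turned in polynomial time into an equisatisfiable CNF formula with at most three literals per clause and at most three occurrences per variable, together with a subdivision of its incidence graph drawn as a subgraph of an $O(m)\times O(m)$ grid.*

In Positive 1-in-3-SAT, a clause is a set of three variables, exactly one of which must be true. This problem is NP-complete [18], and the standard reduction from 3-SAT has linear size.

## 3 Hardness in plane networks

We first prove hardness in a class where the lengths of the connections do not matter. Section 4 supplies the geometry.

### 3.1 Networks

A *network* is a graph made of disjoint *nodes* joined by *links*. A link is a path with at least two edges whose inner vertices have degree 2 and lie in no node. There are three kinds of nodes.

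- A *simple node* is one vertex with at most three links. Terminals are simple nodes with one link.
- A *guard* is a path $pzq$ with two links at $p$, two links at $q$, and one link at $z$, called the *stem*.
- A *switch* is a cycle $h_0h_1\dots h_5$ with one link at each vertex. The links at two opposite vertices form a *port*.

Networks are subcubic. A *plane network* comes with a plane drawing of the graph obtained by contracting each node. Around a guard, the links must appear in the cyclic order $z,p,q,q,p$ of their ends. Around a switch, the order must be $h_1,h_4,h_3,h_0,h_5,h_2$, so that each port is consecutive.

We picture a guard as lying on two parallel *tracks*, one through $p$ and one through $q$. The stem arrives from outside on the side of $p$. We say that the guard *crosses* the track of $p$ and *touches* the track of $q$. This way of crossing two adjacent vertices also underlies the characterization of subcubic string graphs by Chudnovsky, Eppstein, and Fischer [6].

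**Lemma 9.** *A plane network is 1-planar, and is a subgraph of the square of a subcubic planar graph.*

*Proof.* Draw a guard with one crossing, between the first edge of its stem and the first edge of a link at $p$. Draw a switch with three crossings, between the first edges of the links at $h_1,h_2$, at $h_3,h_4$, and at $h_5,h_0$. This drawing is 1-planar.

Each crossing involves edges $uu'$ and $vv'$, where $uv$ is an edge of a node. Replace them by $uv'$ and $vu'$. The result is a subcubic planar graph in which the ends of each removed edge are at distance at most 2. ∎

Consider mutually induced paths between terminals. A *visit* of a node is a maximal subpath, inside that node, of one of these paths. Distinct visits are disjoint and nonadjacent, which gives three rules.

- **(R1)** A simple node is visited at most once.
- **(R2)** A guard is either visited at most once, or visited exactly twice, straight along its two tracks. In the second case it is *saturated*. In particular, a visit using the stem is the only visit.
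- **(R3)** A switch is visited at most twice, and two visits form opposite edges. Hence two paths entering by one port leave by a common port.

For (R3), note that each visit of a switch has at least two vertices. Conversely, disjoint paths that obey these rules, and whose visits are induced paths, are mutually induced. A link is *free* if no path uses it.

### 3.2 An orientation problem

A *grouped graph* is a subcubic graph in which the edges at each vertex are partitioned into *groups* of size one or two. An orientation is *valid* if every vertex has a group all of whose edges point to it. This is close to the constraint graphs of Hearn and Demaine [10].

The next lemma uses an idea of Pilz [17]: a single curve can sweep the even rows of a drawing and then its odd rows.

**Lemma 10.** *Given a 3-CNF formula with $m$ clauses, one can compute in polynomial time a plane grouped graph $F$ and a simple curve $\kappa$ with the following properties.*

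1. *$F$ has a valid orientation if and only if the formula is satisfiable.*
2. *The curve $\kappa$ first crosses every edge once, then passes through every vertex, and otherwise avoids $F$. Its ends lie on the outer face of $F\cup\kappa$.*
3. *The edges of a group of size two leave their vertex on one side of $\kappa$, and the third edge leaves on the other side.*
4. *The drawing fits in an $O(m)\times O(m)$ array of unit squares, each showing a pattern from a fixed finite list.*

*Proof.* Apply Theorem 8. Delete the tautological clauses. Then repeatedly delete any variable that does not occur with both signs, along with its clauses. Let $F$ be the incidence graph of what remains. At a clause, each edge is a group. At a variable, the positive occurrences form one group and the negative occurrences another.

Given a satisfying assignment, orient the edges of true literals toward their clauses, and the others toward their variables. This orientation is valid. Given a valid orientation, pick an incoming group at each variable and make its literal false. Every clause has an incoming edge, which lies in no picked group, so its literal is true. This proves item 1.

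Item 1 is preserved when an edge is subdivided by a vertex with two singleton groups. Indeed, the new vertex only demands that the two halves do not both point to the old ends.

Apply the map $(x,y)\mapsto(x-y,x+y)$, so that no piece of an edge is horizontal, and scale by a large constant. Near each variable of degree 3, redraw the edges so that the group of size two leaves upward and the third edge leaves downward. This is possible because any two of three edges are consecutive around a vertex. There are finitely many local cases, so a constant scaling leaves room to do it with integer bends and no horizontal piece.

Subdivide the edges at all integer heights, double the heights, and translate. Now the vertices have odd heights, each edge joins consecutive odd heights, and $F$ lies in $[1,M]^2$ for some even $M=O(m)$.

For $y\in[M]$, let *row* $y$ be the segment from $(-y,y)$ to $(M+y,y)$. For $y\le M-2$, connect the right end of row $y$ to the left end of row $y+2$ by the polygonal line
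$$(M+y,\,y),\quad(M+y,\,-y),\quad(-y-2,\,-y),\quad(-y-2,\,y+2).$$
These lines are nested, and meet the rows only at their ends. Finally, join the left ends of rows 1 and 2 by a segment. We obtain a simple curve $\kappa$ that traverses the rows in the order $M,M-2,\dots,2,1,3,\dots,M-1$. Its ends are the right ends of the two top rows. Items 2–4 follow. ∎

### 3.3 The reduction

**Proposition 11.** *Let $w\in\{2,3\}$. From $F$ and $\kappa$ one can build a plane network $G_w$, with terminals $s_1,\dots,s_w,t_w,\dots,t_1$ in this order on the outer face, such that:*

- *if $F$ has a valid orientation, then $G_w$ has mutually induced paths linking $s_i$ to $t_i$ for all $i\in[w]$;*
- *if $G_w$ has $w$ mutually induced paths from $S=\{s_1,\dots,s_w\}$ to $T=\{t_1,\dots,t_w\}$, then $F$ has a valid orientation.*

*Moreover, $G_3$ has no switch.*

*Proof.* Replace $\kappa$ by a *cable* of $w$ parallel tracks from $S$ to $T$. Insert an edge gadget wherever $\kappa$ crosses an edge, and a vertex gadget at each vertex. We picture the cable as running from left to right. The edge gadgets open and close doors, which the vertex gadgets later test. This order of events is familiar from hardness proofs for games [2].

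**Door.** A *door* consists of two parallel tracks, called outer and inner, and two consecutive guards $D,D'$. Both guards cross the outer track and touch the inner one. Six links leave a door: its two stems and four *side links*.

For a given family of paths, a door is *closed* if both guards are saturated, and *open* if its side links are free. The stems of a closed door are free. A path can traverse an open door from one stem to the other along the outer track.

**Edge gadget for $w=2$.** Take two switches $Y,Y'$. The cable enters by a port of $Y$ and exits by a port of $Y'$. Join the remaining ports by an upper pair of tracks and a lower pair of tracks. Put a door on each pair, with its stems pointing away from the gadget.

**Edge gadget for $w=3$.** We first define a *half-gadget*, with four links on the left and four on the right; see Figure 1. It has simple nodes $M,M'$, guards $A,B,C,E,A',B',C',E'$, and a door $D,D'$.

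- Track 1 runs through $A,B,C,C',B',A'$.
- Track 2 runs through $A,M,B,C,C',B',M',A'$.
- Track 3 runs through $E$ and ends at $M$. It starts again at $M'$ and runs through $E'$.
- Track 4 runs through $E$ and ends as the stem of $C$. It starts again as the stem of $C'$ and runs through $E'$.
- One link is the stem of both $E$ and $E'$.
- The outer track of the door starts as the stem of $A$ and ends as the stem of $A'$. The inner track does the same with $B$ and $B'$.

The guards $A,B,B',A'$ cross track 1, the guards $C,C'$ cross track 2, and $E,E'$ cross track 4.

```
                 |     |
      +----------D-----D'----------+
      |     +----D-----D'----+     |
      |     |                |     |
1 ----A-----B----C-----C'----B'----A'----
2 ----A--M--B----C-----C'----B'-M'-A'----
         |       |     |        |
3 ---E---+       |     |        +---E'---
4 ---E-----------+     +------------E'---
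     |                              |
     +------------------------------+
```
*Figure 1. The half-gadget. Each guard is written on both of its tracks, and its stem leaves vertically next to the crossed track. A plus sign is a bend in a link.*

To form the edge gadget, split the middle track of the cable into tracks 2 and 3 at a simple node. Insert a half-gadget, followed by a copy reflected upside down. Then merge tracks 2 and 3 at a simple node.

For both values of $w$, the gadget of an edge $uv$ has one door on each side of the cable. One faces $u$ and the other faces $v$.

**Vertex gadget.** A vertex $v$ has at most three groups, so some side of the cable carries at most one. Call this side *lower* and the other *upper*. Take tracks $1,\dots,w+1$, numbered from the upper side. The cable enters on all tracks but track 2, and exits on all tracks but track 3. Unconnected ends of tracks are simple nodes.

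Each group at $v$ gets a *detour*. This is a sequence of links that passes, by their stems, through the one or two doors facing $v$ on the edges of the group. The groups occupy disjoint stretches of the gadget, in the order given by the drawing on each side.

- For an upper group, add a guard crossing track 2 and touching track 1, whose stem ends at a simple node on track 3. The detour leaves track 1 at a simple node just before this guard, and rejoins it at a simple node just after.
- For a lower group when $w=3$, do the same upside down. The guard crosses track 3 and touches track 4, its stem ends on track 2, and the detour bypasses it from track 4.
- For a lower group when $w=2$, the detour starts at the right end of track 3. It ends at a simple node on track 2, after all the guards.

The links of the detours run alongside the half-edges at $v$. By items 2 and 3 of Lemma 10, $G_w$ is a plane network with its terminals placed as required.

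For the next three claims, fix $w$ mutually induced paths, directed from $S$ to $T$. Three of the four tracks of a half-gadget are *high* if they include tracks 1 and 2, and *low* if they include tracks 3 and 4. Exactly one of the two holds.

**Claim 12.** *Suppose that three paths enter a half-gadget from the left, and that the fourth left link is free. Then they leave on the right, and the fourth right link is free. If they enter high, they leave high and the door is open. If they enter low, they leave low and the door is closed.*

*Proof of the claim.* Call the paths $P,Q,R$ from top to bottom. No path can leave by a left link. Both $A$ and $E$ are visited by an entering path. Therefore

> $(*)$ no path arrives at $A$ or $E$ from the right,

since by (R2) it would continue straight and leave by a left link.

Suppose that the paths enter high. Then $P$ and $Q$ saturate $A$. By $(*)$, $Q$ continues from $M$ to $B$. Thus $P$ and $Q$ saturate $B,C,C',B'$ in turn. The path $R$ can leave $E$ neither toward $M$ nor toward $C$. So it takes the stem, and makes the only visit of $E'$. Hence $Q$ continues from $M'$ to $A'$, and $P$ and $Q$ saturate $A'$.

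Now $R$ can leave $E'$ neither toward $M'$ nor toward $C'$. So it leaves to the right, and the other right link of $E'$ is free. The side links of the door are stems of saturated guards, so the door is open.

Suppose instead that the paths enter low. Then $Q$ and $R$ saturate $E$. So $R$ enters $C$ by the stem, and this is the only visit of $C$. By $(*)$, $Q$ continues from $M$ to $B$. It can leave $B$ neither toward $C$ nor toward $A$. So it takes the stem, and makes the only visit of $B$. Then $P$ can leave $A$ neither toward $M$ nor toward $B$, so it also takes the stem. Consequently $P$ and $Q$ close the door. They enter $A'$ and $B'$ by the stems, and these guards have no other visit.

The path $R$ must go from $C$ to $C'$. From there it can neither return to $C$ nor proceed to $B'$. So it takes the stem of $C'$ and reaches $E'$. The path $Q$ can leave $B'$ neither toward $C'$ nor toward $A'$. So it goes to $M'$, and then to $E'$. Thus $Q$ and $R$ saturate $E'$. Finally, $P$ can leave $A'$ neither toward $B'$ nor toward $M'$. So it leaves to the right, and the other right link of $A'$ is free. ◇

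**Claim 13.** *If the $w$ paths enter an edge gadget along the cable, then they exit along the cable, with one door open and the other closed. Either door can be made the open one by routes that obey (R1)–(R3) and preserve the order of the paths.*

*Proof of the claim.* Let $w=2$. By (R3), both paths leave $Y$ by the same port. They close the corresponding door, reach $Y'$, and leave it by a common port. If this port led to the other door, they would close that door too and return to $Y$, contrary to (R3). So they exit. The side links of the other door are free, since $Y$ and $Y'$ have no further visit. Both choices at $Y$ give routes as required.

Let $w=3$. The middle path chooses track 2 or track 3, and the other link is free by (R1). Apply Claim 12 to the two halves in turn. The paths stay high throughout or low throughout. Since the reflection exchanges high and low, exactly one door is open and the other is closed. By (R1), only one path reaches the final simple node. It exits along the cable, since the remaining link there is free.

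Conversely, the routes described in the proof of Claim 12 obey the rules. They can be taken with entry and exit on tracks $1,2,4$, or with entry and exit on tracks $1,3,4$. ◇

All edge gadgets precede all vertex gadgets. By induction, every door is therefore open or closed, and the paths enter the first vertex gadget along the cable.

**Claim 14.** *If the $w$ paths enter the gadget of $v$ along the cable, then they exit along the cable, and some group at $v$ has all its doors open.*

*Proof of the claim.* Delete all free links. The gadget, together with the open doors on its detours, is now attached to the rest of the network only by its entry and exit links. All $w$ entry links are used to enter, so the paths leave by the $w$ exit links.

Suppose that every detour has a closed door. Then no detour can be traversed, so none is used. Consider the guard of an upper group and the simple node at the other end of its stem. These two nodes, together with one link of track 4 if $w=3$, separate the entries from the exits. A path using the stem would be the only visitor of both nodes. This would leave $w-2$ links for the other $w-1$ paths, which is impossible. So the stem is free. The same holds for the guard of a lower group when $w=3$.

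Without stems and detours, tracks 1 and 2 are disconnected from the other tracks. But one path enters on these two tracks and two paths exit on them, a contradiction. ◇

Orient each edge of $F$ toward the end faced by its open door. By Claims 13 and 14, this is a valid orientation.

Conversely, take a valid orientation. In each edge gadget, use Claim 13 to leave open the door facing the head of the edge. At each vertex choose an incoming group. If this group has a guard, the path on the touched track takes the detour. The path entering on track 3 then moves to track 2 along the stem. If the group has no guard, the path on track 3 reaches track 2 through the detour. Everywhere else in the vertex gadget, the paths go straight.

Each door belongs to only one detour, so these routes obey (R1)–(R3). They link $s_i$ to $t_i$ for every $i$. ∎

We now turn three paths into two. Let $G^+$ be the plane network obtained from $G_3$ by adding a link from $t_1$ to $t_3$ around $t_2$.

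**Lemma 15.** *$G^+$ has mutually induced $s_1$–$s_3$ and $s_2$–$t_2$ paths if and only if $F$ has a valid orientation.*

*Proof.* Given a valid orientation, take the paths of Proposition 11 and join the first and the third by the new link.

Conversely, let $P$ and $Q$ be such paths. An initial part $Q'$ of $Q$ joins $s_2$ to $T$ in $G_3$. The two visits of a saturated guard do not alternate in the cyclic order of its links. Hence mutually induced paths of $G_3$ can be drawn as disjoint curves following its plane drawing.

The ends of $P$ and $Q'$ alternate on the outer face of $G_3$. So $P$ does not lie in $G_3$, and must use the new link. Removing the interior of this link from $P\cup Q$ leaves three mutually induced $S$–$T$ paths in $G_3$. Proposition 11 applies. ∎

## 4 Hardness in segment graphs and unit disk graphs

All the problems we consider are in NP. The three hardness proofs of this section share the following routing step.

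The gadgets have bounded size and the links follow $F\cup\kappa$. So item 4 of Lemma 10 also holds for suitable drawings of our networks. After scaling by a sufficiently large constant, we can clear a box of any fixed size around each node. Outside the boxes, we redraw the links as mutually induced paths of the square grid, each with at least $g$ edges. They can be made to reach each box at prescribed, well-separated places, provided the cyclic order is respected.

This is done pattern by pattern. It therefore takes polynomial time and uses an $O(m)\times O(m)$ grid. We place these paths in layer 0 of the two-layer grid. A simple node becomes a grid point. It remains to fill the boxes of the guards and switches.

### Proof of Theorem 1

We use $G^+$, which has no switch. Realize a guard by
$$z=(0,0,0),\qquad p=(0,0,1),\qquad q=(0,-1,0),$$
and start its links as follows.

- The stem: $(0,1,0),(0,2,0),\dots$
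- The links at $p$: $(\pm1,0,1),(\pm2,0,1),(\pm3,0,1),(\pm3,0,0),(\pm4,0,0),\dots$
- The links at $q$: $(\pm1,-1,0),(\pm1,-2,0),(\pm1,-3,0),\dots$

These points induce exactly the guard and the beginnings of its links. The links leave in layer 0, in the cyclic order $z,p,q,q,p$.

Thus $G^+$, with suitable link lengths, is an induced subgraph of the two-layer grid. Its nodes are trees, so every cycle contains a whole link and has length at least $g$. Lemmas 10 and 15 give the hardness. Lemmas 7 and 9 give the remaining properties. ∎

### Proof of Theorem 2

We use $G_2$. Realize the guards as above, and convert everything outside the boxes of the switches into segments by Lemma 7.

A switch is given by the table below. The segments of the link at $h_i$ alternate in direction, starting perpendicular to $h_i$. Their centers form an arithmetic progression.

| $i$ | direction of $h_i$ | center of $h_i$ | first center of the link | step |
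|---|---|---|---|---|
| 0 | horizontal | $(0,0)$ | $(-3,-3)$ | $(-3,-3)$ |
| 1 | vertical | $(3,3)$ | $(6,5)$ | $(3,1)$ |
| 2 | horizontal | $(4,1)$ | $(7,-2)$ | $(3,-3)$ |
| 3 | vertical | $(1,4)$ | $(-2,7)$ | $(-3,3)$ |
| 4 | horizontal | $(-1,3)$ | $(2,6)$ | $(1,3)$ |
| 5 | vertical | $(0,0)$ | $(1,-3)$ | $(1,-3)$ |

By (1), these segments represent the cycle $h_0\dots h_5$ with one pendant path at each vertex, and no other edge. The steps have distinct directions, in the cyclic order $1,4,3,0,5,2$. So after a constant number of steps, the six paths are far apart and in the required order.

We still have to connect them to layer 0. The segments of that layer are the horizontal ones centered in $(4\mathbb Z)^2$ and the vertical ones centered in $(4\mathbb Z+2)^2$. Extend each path by four steps whose coordinates keep their previous signs and have absolute value 2 or 3. By (1), the path stays induced. Four such steps can produce any pair of residues modulo 4, so we can end on a segment of layer 0. Further steps $(\pm2,\pm2)$, with the same signs, follow a straight path of that layer out of the box.

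Hence $G_2$, with suitable link lengths, is a unit segment graph. We conclude by Proposition 11 and Lemmas 9 and 10. ∎

### Proof of Theorem 3

The translates $K+a$ and $K+b$ meet if and only if $a-b$ belongs to $B=K-K$, which is the unit ball of a norm.

**Maximum degree 4.** Let $f$ be a point of $B$ of maximum Euclidean length. Some supporting line meets $B$ only at $f$. Let $e$ be a vector on the boundary of $B$ parallel to that line. We use coordinates in the basis $(e,f)$. Two distinct points with integer ordinates are then adjacent if and only if
$$\Delta y=0\text{ and }|\Delta x|\le1,\qquad\text{or}\qquad|\Delta y|=1\text{ and }\Delta x=0.$$

Take the instance of Theorem 1 and keep its points in layer 0. In each guard, replace the seven points of layer 1 by the six points
$$(\pm\tfrac12,0),\qquad(\pm\tfrac32,0),\qquad(\pm\tfrac94,0).$$
Apart from link lengths, the only change is that $p$ becomes two adjacent vertices. Both are adjacent to $z$, and each carries one link. The maximum degree is now 4.

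The vertex $z$ is still adjacent to all other vertices of its guard, so (R2) still holds. Any two links of the guard can still be joined by a single induced visit. The proofs of Proposition 11 and Lemma 15 therefore apply unchanged.

**Maximum degree 3.** By [12], it suffices to show that a subcubic intersection graph $G$ of translates of $K$ is planar. Shrink the set of centers slightly and perturb it, so that it is in general position and still represents $G$. Draw the edges as straight segments.

Suppose that $ab$ and $cd$ cross. The triangle inequality at the crossing point gives
$$\|a-c\|+\|b-d\|\le2\qquad\text{and}\qquad\|a-d\|+\|b-c\|\le2.$$
So one of $ac,bd$ and one of $ad,bc$ are edges. Up to renaming, $acd$ is a triangle.

Call *cluster* a component of the subgraph formed by the edges that lie in triangles. As $G$ is subcubic, a cluster is a triangle, a $K_4$ minus an edge, or a $K_4$. We have shown that every crossing involves an edge of a cluster and an edge with an end in that cluster. So the drawings of distinct clusters are disjoint. The other edges do not cross each other, and meet only the clusters containing their ends.

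Contracting the clusters therefore gives a planar graph. The three kinds of clusters have at most three, two, and zero outgoing edges, respectively. Each can be expanded again without creating a crossing. ∎

## 5 Hardness without a planar induced minor

We borrow from Bonnet and Chang [5] the idea of a sequence of separating bicliques, each storing one variable for all rows at once. We add turns, so that a single path traverses all the rows of clauses. Each such row counts the true variables of its clause. The counter is injective, so no branching survives once the variables are set. The proofs of Claims 18 and 19 adapt the arguments given for loom grids in [5, 7].

### Proof of Theorem 4

Take an instance of Positive 1-in-3-SAT with variables $x_1,\dots,x_n$ and clauses $c_1,\dots,c_m$. Repeating a clause if needed, assume that $m$ is odd. Set $c_0=\emptyset$.

We build a graph $G$ with *rows* $0,\dots,m$ and *layers*
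$$L_0,\ C_1,\ L_1,\ \dots,\ C_n,\ L_n,$$
listed from left to right. Each *column* $C_j$ is split into two *sides* $C_j^0$ and $C_j^1$.

**Rows.** For $0\le i\le m$, $0\le j\le n$, and $q\in\{0,1\}$, put a vertex $u(i,j,q)$ in row $i$ and layer $L_j$.

For $j\in[n]$ and $b,q\in\{0,1\}$, let $q'=q+b$ if $x_j\in c_i$, and $q'=q$ otherwise. If $q'\le1$, put in row $i$ and in $C_j^b$ a vertex adjacent to $u(i,j-1,q)$ and $u(i,j,q')$.

**Columns.** For each $j\in[n]$, add all edges between $C_j^0$ and $C_j^1$.

**Turns.** For $i\in[m-1]$, add the edge $u(i,n,1)\,u(i+1,n,1)$ if $i$ is odd, and the edge $u(i,0,0)\,u(i+1,0,0)$ if $i$ is even.

The terminals are
$$s_1=u(0,0,0),\quad t_1=u(0,n,0),\quad s_2=u(1,0,0),\quad t_2=u(m,n,1).$$

Every column separates the layers on its left from those on its right. A set is *mixed at $j$* if it meets both sides of $C_j$. Its intersection with $C_j$ is then connected and dominates $C_j$.

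For an assignment $\alpha$, let $G_\alpha$ be obtained from $G$ by keeping only the side $C_j^{\alpha(x_j)}$ of each column. A set that is mixed nowhere lies in some $G_\alpha$.

A vertex $u(i,j,q)$ has at most one neighbor in each side of each adjacent column. So $G_\alpha$ without the turns is a disjoint union of paths, each within one row and meeting every layer at most once. We call them *threads*. The turns form a matching and join ends of threads. In $G_\alpha$, the $i$th turn is the only edge between the rows up to $i$ and the later rows. Consequently,

> $G_\alpha$ is a disjoint union of paths. $\quad(2)$

For $i\in[m]$, a thread joins $u(i,0,0)$ to $u(i,n,1)$ if and only if $\alpha$ makes exactly one variable of $c_i$ true.

**Claim 16.** *If the formula is satisfiable, then $G$ has mutually induced $s_1$–$t_1$ and $s_2$–$t_2$ paths. If $G$ has two mutually induced paths from $\{s_1,s_2\}$ to $\{t_1,t_2\}$, then the formula is satisfiable.*

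*Proof of the claim.* Let $\alpha$ be a solution. In $G_\alpha$, a thread of row 0 joins $s_1$ to $t_1$. The turns and one thread from each other row join $s_2$ to $t_2$. These paths lie in different components of $G_\alpha$, and are induced by (2).

Conversely, take two such paths. Each meets every column. As they are nonadjacent, their union is mixed nowhere, so it lies in some $G_\alpha$. There, row 0 has no neighbor in another row, so $s_2$ is linked to $t_2$. This path takes every turn, and joins $u(i,0,0)$ and $u(i,n,1)$ inside row $i$ for every $i\in[m]$. Hence $\alpha$ is a solution. ◇

**Claim 17.** *$G$ is a string graph.*

*Proof of the claim.* Represent $u(i,j,q)$ by the segment $[2j,2j+1]\times\{2i+q\}$. Represent each vertex of $C_j$ by the straight segment, in the strip $2j-1\le x\le2j$, between the ends of its neighbors in $L_{j-1}$ and $L_j$. For fixed $b$, the partial map $(i,q)\mapsto(i,q')$ strictly preserves the order of heights. So the segments of one side are pairwise disjoint.

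Now add $\lambda\sin(2\pi x)$ to the ordinate along every segment of $C_j^1$, for a large $\lambda$. These curves keep their ends and stay disjoint. Each rises above all the segments of $C_j^0$ and falls below all of them, so it meets all of them.

Finally, realize each turn by extending one of its two strings to the other, outside the strip $0\le x\le2n+1$. Turns on the same side span disjoint ranges of heights, so no other intersection appears. ◇

**Claim 18.** *No induced minor of $G$ has an asteroidal triple of nonpaths.*

*Proof of the claim.* Otherwise, let $U_1,U_2,U_3$ be the unions of the branch sets of the three parts. They are connected and pairwise nonadjacent, and none induces a path. By (2), each $U_a$ is mixed at some $j_a$, and hence dominates $C_{j_a}$. So the three indices are distinct, say $j_1<j_2<j_3$.

By the definition of the triple, some connected set contains $U_1\cup U_3$ and avoids the closed neighborhood of $U_2$. But this set must meet $C_{j_2}$, a contradiction. ◇

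**Claim 19.** *The 1-subdivision $H$ of $K_4$ is not an induced minor of $G$.*

*Proof of the claim.* Let $a,b,c,d$ be the vertices of degree 3 in $H$, and let $z_{uv}$ be the vertex subdividing $uv$. Suppose that $(X_v)$ is a model of $H$, with union $W$. Call $j$ *active* if $W$ is mixed at $j$. For such $j$, let $S_j$ be the set of vertices of $H$ whose branch sets meet $C_j$.

There is a vertex $v\in S_j$ adjacent to all other vertices of $S_j$. This is clear if some branch set is mixed at $j$. Otherwise the two sides split $S_j$ into two nonempty sets that are complete to each other. One of them is a singleton, since $H$ has no 4-cycle.

Thus $S_j$ is a single vertex, or a vertex of degree 3 with some of its neighbors, or a set of the form $\{u,z_{uv},v\}$. In each case $H-S_j$ is connected. So the branch sets of $H-S_j$ lie all to the left of $C_j$ or all to its right. We say that $j$ *points* left or right accordingly.

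Declare also $0$ and $n+1$ active, with empty columns and $S_0=S_{n+1}=\emptyset$. Let $0$ point right and $n+1$ point left. There are consecutive active indices $j<k$ such that $j$ points right and $k$ points left. The branch sets of $H-(S_j\cup S_k)$ lie strictly between $C_j$ and $C_k$, where $W$ is mixed nowhere.

By (2), such a branch set is a path. Only its ends have other neighbors in $W$. Beyond each end there is either at most one neighbor, or two neighbors on opposite sides of $C_j$ or of $C_k$, which are adjacent. So the neighbors of the branch set in $W$ are covered by two cliques. It therefore cannot be adjacent to three pairwise nonadjacent branch sets.

It follows that $a,b,c,d\in S_j\cup S_k$. Hence $1\le j<k\le n$ and, up to renaming,
$$S_j=\{a,z_{ab},b\},\qquad S_k=\{c,z_{cd},d\}.$$

Let $U$ be the union of the branch sets of the 8-cycle $H-\{z_{ab},z_{cd}\}$. Since $X_a$ and $X_b$ are nonadjacent and both meet $C_j$, the set $U$ is not mixed at $j$. Likewise it is not mixed at $k$. But $G[U]$ contains a cycle, so by (2) it is mixed at some $\ell$ outside $[j,k]$.

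The two cases are symmetric, so assume that $\ell<j$, and take the largest such $\ell$. The set $U\cap C_\ell$ is connected and contained in $X_a\cup X_b$. So it lies in one of them, say $X_a$.

Then the connected set $X_b\cup X_{z_{bc}}\cup X_{z_{bd}}$ lies strictly between $C_\ell$ and $C_k$. It is mixed nowhere and contains no turn, so it is a subpath of a thread. On this subpath, $X_b$ lies between the other two sets. As $X_b$ meets $C_j$, one of $X_{z_{bc}}$ and $X_{z_{bd}}$ lies to the left of $C_j$. This contradicts the fact that $j$ points right. ◇

The graph $G$ has $O(nm)$ vertices, and Claims 16–19 prove the theorem. ∎

### Proof of Corollary 5

For $t\ge4$, the 1-subdivision of $K_t$ contains that of $K_4$ as an induced subgraph, so Theorem 4 applies.

For $t\le3$, the input has no induced cycle of length at least 6. In such graphs, a maximum-weight induced forest satisfying a fixed $\mathrm{CMSO}_2$ sentence can be found in quasipolynomial time [9].

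Attach three pendant vertices to each of $s_1,t_1$, and five to each of $s_2,t_2$. Give each of these 16 vertices a weight larger than the total weight of the original vertices. Ask for an induced forest with two components: a path with three leaves attached to each of its two ends, and a path with five leaves attached to each of its two ends. The instance is positive if and only if such a forest exists and an optimal one contains all 16 new vertices. ∎
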